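\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{url}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}[1]{\mathfrak{#1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[The conjectures of Chevyrev and Galbraith]{A sharp form of the conjectures of Chevyrev and Galbraith on ternary theta series}
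\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a maximal order in the rational quaternion algebra ramified at $p$ and $\infty$ is determined up to conjugation by at most three of the quadratic orders that embed optimally in it, with discriminants bounded by $8p/23+23$ in absolute value. This settles two conjectures of Chevyrev and Galbraith on the domination of ternary theta series. We also show that the constant $8/23$ is best possible.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B$ be the quaternion algebra over $\Q$ ramified at a prime $p$ and at infinity. In \cite{gross}, Gross attached to each maximal order $R$ in $B$ a ternary lattice, whose theta series is a modular form of weight $3/2$. By the theory of Deuring, the primitive vectors of this lattice tell which Hilbert class polynomials vanish at the supersingular $j$-invariants corresponding to $R$. Chevyrev and Galbraith used this in \cite{CG} to compute these invariants, by taking greatest common divisors of class polynomials modulo $p$.

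Their procedure discards a second order $R'$ when it finds a discriminant with more optimal embeddings in $R$ than in $R'$. They conjectured that such a discriminant exists whenever the orders are not conjugate, and that there is one of size $O(p)$. They proved this for the special orders whose first two successive minima satisfy $D_1D_2<16p/3$.

Several results recover $R$ from an \emph{equality} of invariants. Schiemann showed in \cite{schiemann} that a definite ternary lattice is determined by its theta series; see \cite{LWZ} for applications to quaternion orders. Goren and Love proved in \cite{GL} that $R$ is determined by the successive minima of its ternary lattice, and also by its quaternary theta series. In the conjectures only inequalities are assumed, so that $R'$ may have more short vectors than $R$, and different successive minima.

In this article we prove both conjectures, in a stronger form that needs no multiplicities and at most three discriminants, and we find the optimal constant in the bound $O(p)$. Two of our tools come from earlier work. One is a divisibility found by Kaneko in \cite{kaneko}. The other is the idea of Goren and Love of using it to recover a Gram matrix from its diagonal, which we adapt in Lemma~\ref{lemma:sign} and Proposition~\ref{prop:three}. To reach the optimal constant we must also recognize the orders whose lattice has no short basis, and for them we show that one or two vectors suffice.

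\medskip

The first section introduces the ternary lattices and states the conjectures. Our reference for quaternion algebras is Voight's book \cite{voight}, and for binary forms and quadratic orders we use \cite{cox}.

In the second section we describe the maximal orders that contain a given pair of elements.

In the third section we give criteria for an order to be determined by one, two or three discriminants.

In the fourth section we show that every maximal order satisfies one of these criteria with discriminants at most $8p/23+23$. This is Theorem~\ref{thm:main}, our main result. We then translate it into a statement on class polynomials.

In the fifth section we prove that the bound cannot be lowered below $8p/23$ for half of the primes, nor below $p/6$ for any large prime.

In the last section we work out an extremal pair of orders for $p=263$.

\section{Ternary theta series}\label{sec:1}

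Throughout, $p$ is any prime, and $R,R'$ are maximal orders in $B$. We write $N$ and $\Tr$ for the reduced norm and trace, and a prime as a subscript denotes completion.

We use the quotient model of the lattice of Gross, as in \cite{tornaria} and \cite{sirolli}. Let $V=B/\Q$, and write $[x]$ for the class of $x\in B$. The formulas
\[
 Q(x)=4N(x)-\Tr(x)^2,\qquad x\cdot y=2\Tr(x\overline{y})-\Tr(x)\Tr(y)
\]
define a positive definite quadratic form on $V$ and its inner product, with $x\cdot x=Q(x)$. The map $[x]\mapsto x-\overline{x}$ identifies $(V,Q)$ with the space of pure quaternions, endowed with $N$.

Let $L_R=R/\Z$. The inner product takes integer values on $L_R$. Since the form $\Tr(x\overline{y})$ has determinant $p^2$ on $R$, projecting orthogonally to $1$ we get that
\begin{equation}\label{eqn:det}
 \det L_R=4p^2.
\end{equation}
For $x\in R\setminus\Z$, the quadratic order $\Z[x]$ has discriminant $-Q(x)$. The vector $[x]$ is primitive in $L_R$ if and only if $R\cap\Q(x)=\Z[x]$, that is, if and only if $\Z[x]$ is \emph{optimally embedded} in $R$. We let
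\[
 a_R(d)=\#\{v\in L_R \text{ primitive}: Q(v)=d\},\qquad \vartheta^*_R=\sum_{d\geq1}a_R(d)\,q^d.
\]

With this notation, the two conjectures of \cite{CG} read as follows.

\begin{conjecture}\label{conj:1}
If $a_R(d)\leq a_{R'}(d)$ for every $d$, then $R$ and $R'$ are conjugate.
\end{conjecture}

\begin{conjecture}\label{conj:2}
There is a bound $b=O(p)$ such that if $a_R(d)\leq a_{R'}(d)$ for every $d\leq b$, then $R$ and $R'$ are conjugate.
\end{conjecture}

We will pass from lattices to orders by means of the following standard fact.

\begin{lemma}\label{lemma:witt}
Suppose that $x_1,\dots,x_k\in R$ and $y_1,\dots,y_k\in R'$ have the same non-singular Gram matrix. Then there exists $\gamma\in B^\times$ such that $[x_i]=\pm[\gamma y_i\gamma^{-1}]$ and $x_i\in\gamma R'\gamma^{-1}$ for every $i$.
\end{lemma}

\begin{proof}
By Witt's theorem there is an isometry $\sigma$ of $V$ with $\sigma[y_i]=[x_i]$. One of $\pm\sigma$ has determinant $1$, and hence is conjugation by some $\gamma\in B^\times$. Then $x_i=\pm\gamma y_i\gamma^{-1}+r_i$ with $r_i\in\Q$. Being a difference of commuting integral elements, $r_i$ lies in $\Z$.
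\end{proof}

\section{Orders generated by two elements}\label{sec:2}

Let $x,y\in B$ be such that $[x],[y]$ are linearly independent, and let $z=xy-yx$. In terms of the pure quaternions $u=x-\overline{x}$ and $v=y-\overline{y}$ we have that $z=(uv-vu)/4$. Hence $z$ is pure, it anticommutes with $u$ and $v$, and
\begin{equation}\label{eqn:comm}
 Q(x)Q(y)-(x\cdot y)^2=4N(z),\qquad zxz^{-1}=\overline{x},\qquad zyz^{-1}=\overline{y}.
\end{equation}
Polarizing the equality $x^2=\Tr(x)x-N(x)$ we get that
\begin{equation}\label{eqn:polar}
 xy+yx=\Tr(x)y+\Tr(y)x-\Tr(x\overline{y}).
\end{equation}
In particular, if $x$ and $y$ are integral and $\Tr(x\overline{y})\in\Z$, then
\[
 S(x,y)=\Z+\Z x+\Z y+\Z xy
\]
is an order in $B$. The next lemma is due to Kaneko (see \cite{kaneko}).

\begin{lemma}\label{lemma:kaneko}
If $x,y\in R$, then $Q(x)Q(y)-(x\cdot y)^2\in4p\Z$.
\end{lemma}

\begin{proof}
We can assume that $[x],[y]$ are independent. The quotient of $R_p$ by its maximal ideal is the field $\F_{p^2}$. Hence $z$ belongs to this ideal, and $p\mid N(z)$. The result follows from \eqref{eqn:comm}.
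\end{proof}

\begin{proposition}\label{prop:overorders}
Let $x,y\in R$ be such that $N(z)=pn$, where $n$ is square-free and prime to $p$. Then $S=S(x,y)$ has index $n$ in $R$, and it is normalized by $z$. For each prime $\ell\mid n$, the order $S_\ell$ lies in exactly two maximal orders, which are $R_\ell$ and $zR_\ell z^{-1}$. If $R_\ell=\End(\Lambda)$, then the second one is $\End(\Lambda^*)$ for a sublattice $\Lambda^*$ of index $\ell$ in $\Lambda$.
\end{proposition}

\begin{proof}
By \eqref{eqn:polar}, the component of $[xy]$ orthogonal to $[x]$ and $[y]$ is $[z/2]$. Since $Q(z/2)=N(z)$, the lattice $S/\Z$ has determinant $4pn\cdot pn$. Comparing with \eqref{eqn:det} we see that $[R:S]=n$. By \eqref{eqn:comm}, $z$ normalizes $S$.

Let $\ell\mid n$. Then $S_\ell$ contains $\ell R_\ell$, and its image in $\End(\Lambda/\ell\Lambda)\simeq M_2(\F_\ell)$ is a subalgebra of dimension $3$. Such a subalgebra is the stabilizer of a line $\Lambda^*/\ell\Lambda$. Up to scalars, the only lattices preserved by $S_\ell$ are then $\Lambda$ and $\Lambda^*$. Finally, $zR_\ell z^{-1}$ contains $S_\ell$, and it differs from $R_\ell$ because $N(z)$ has odd valuation at $\ell$.
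\end{proof}

\section{Recognizing an order from its discriminants}\label{sec:3}

The first two results of this section follow the method used in \cite{GL} for orders with equal successive minima.

\begin{lemma}\label{lemma:sign}
Let $x,y\in R$ and $x',y'\in R'$ be such that $Q(x)=Q(x')$ and $Q(y)=Q(y')$. If $Q(x)Q(y)<p^2$, then $x'\cdot y'=\pm\, x\cdot y$.
\end{lemma}

\begin{proof}
Let $t=x\cdot y$ and $t'=x'\cdot y'$. By Lemma~\ref{lemma:kaneko} we have that $t^2\equiv t'^2 \pmod{4p}$. Hence $(t-t')/2$ and $(t+t')/2$ are integers, and $p$ divides one of them. By the Cauchy--Schwarz inequality, both are smaller than $p$ in absolute value.
\end{proof}

\begin{proposition}\label{prop:three}
Let $[x_1],[x_2],[x_3]$ be a basis of $L_R$ such that $D_i=Q(x_i)<p$ for every $i$. If $L_{R'}$ represents $D_1$, $D_2$ and $D_3$, then $R'$ is conjugate to $R$.
\end{proposition}

\begin{proof}
Take $y_i\in R'$ with $Q(y_i)=D_i$, and let $t_{ij}=x_i\cdot x_j$ and $t'_{ij}=y_i\cdot y_j$. By the previous lemma, $t'_{ij}=\pm t_{ij}$. The Gram determinant of the $x_i$ is
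\[
 D_1D_2D_3-D_1t_{23}^2-D_2t_{13}^2-D_3t_{12}^2+2t_{12}t_{13}t_{23},
\]
and similarly for the $y_i$. By \eqref{eqn:det}, both determinants are multiples of $4p^2$. Therefore, if $t'_{12}t'_{13}t'_{23}=-t_{12}t_{13}t_{23}$, then $p$ divides $t_{12}t_{13}t_{23}$, and this product vanishes because $\vert t_{ij}\vert<p$.

Thus the two products are equal in every case, and we can change the signs of the $y_i$ so that $t'_{ij}=t_{ij}$ for all $i,j$. By Lemma~\ref{lemma:witt}, a conjugate of $R'$ contains $R=\Z+\Z x_1+\Z x_2+\Z x_3$, and hence equals $R$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $x,y\in R$ be such that $Q(x)Q(y)<p^2$ and $N(xy-yx)=pn$, where $n$ is $1$ or a prime different from $p$. If $L_{R'}$ represents $Q(x)$ and $Q(y)$, then $R'$ is conjugate to $R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:sign}, there is a pair of elements of $R'$ with the same Gram matrix as $x,y$. By Lemma~\ref{lemma:witt}, a conjugate of $R'$ contains $S(x,y)$. By Proposition~\ref{prop:overorders}, this conjugate is $R$ or $zRz^{-1}$.
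\end{proof}

Denote by $h(-D)$ the class number of the quadratic order of discriminant $-D$.

\begin{proposition}\label{prop:one}
Let $x\in R$ be such that $[x]$ is primitive, and let $D=Q(x)$. Assume that one of the following holds.
\begin{enumerate}
 \item $h(-D)=1$.
 \item $h(-D)=2$, and there exists $y\in R$ such that $N(xy-yx)=pn$, where $n\neq p$ is a prime smaller than $D/4$.
\end{enumerate}
If $a_{R'}(D)>0$, then $R'$ is conjugate to $R$.
\end{proposition}

\begin{proof}
Let $K=\Q(x)$ and $\OO=\Z[x]$. By Lemma~\ref{lemma:witt} we can assume that $R'\cap K=\OO=R\cap K$.

Given a prime $\ell\neq p$, identify $B_\ell$ with $\End_{\Q_\ell}(K_\ell)$, with $K_\ell$ acting by multiplication. A maximal order $\End(\Lambda)$ meets $K_\ell$ in $\OO_\ell$ if and only if $\Lambda$ is a proper fractional $\OO_\ell$-ideal, and such ideals are principal. Hence $R'_\ell=\alpha_\ell R_\ell\alpha_\ell^{-1}$ with $\alpha_\ell\in K_\ell^\times$, and we can take $\alpha_\ell=1$ for almost every $\ell$. Since $R'_p=R_p$, we get that $R'=\id{a}R\id{a}^{-1}$ for an invertible $\OO$-ideal $\id{a}$. The conjugacy class of $\id{a}R\id{a}^{-1}$ depends only on the class of $\id{a}$, which settles the first case.

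In the second case, consider $zRz^{-1}$ with $z=xy-yx$. It meets $K$ in $\OO$, by \eqref{eqn:comm}. By Proposition~\ref{prop:overorders} it agrees with $R$ away from $n$, and at $n$ it corresponds to a sublattice of index $n$. Hence $zRz^{-1}=\id{n}R\id{n}^{-1}$ for an integral invertible ideal $\id{n}$ of norm $n$. The elements of $\OO\setminus\Z$ have norm at least $D/4$, so $\id{n}$ is not principal. Thus both ideal classes give orders conjugate to $R$.
\end{proof}

\section{Proof of the conjectures}\label{sec:4}

To decide which criterion applies to a given order, we attach a binary form to each primitive vector.

\begin{lemma}\label{lemma:binary}
Let $[x]\in L_R$ be primitive, and let $D=Q(x)$. Then
\[
 f_x(y)=\frac{D\,Q(y)-(x\cdot y)^2}{4p}
\]
is an integral, positive definite binary quadratic form of discriminant $-D$ on $L_R/\Z[x]$.
\end{lemma}

\begin{proof}
It is integral by Lemma~\ref{lemma:kaneko}. The form $(4p/D)f_x$ is the restriction of $Q$ to the projection of $L_R$ orthogonal to $[x]$, which has determinant $4p^2/D$. Hence the Gram determinant of $f_x$ equals $D/4$.
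\end{proof}

We can now prove the main result of this article.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $b=8p/23+23$. For every maximal order $R$ in $B$ there is a set $\DD$ of at most three positive integers $d\leq b$, all of them with $a_R(d)>0$, with the following property: if a maximal order $R'$ satisfies that $a_{R'}(d)>0$ for every $d\in\DD$, then $R'$ is conjugate to $R$.

In particular, Conjectures~\ref{conj:1} and~\ref{conj:2} are true.
\end{theorem}

\begin{proof}
Let $[x_1]$ be a shortest non-zero vector of $L_R$, and let $D=Q(x_1)$. Complete it to a basis $[x_1],[x_2],[x_3]$ in which $f_{x_1}$ is reduced, say
\[
 f_{x_1}(Xx_2+Yx_3)=nX^2+\beta XY+cY^2,\qquad 0\leq\beta\leq n\leq c,\qquad D=4nc-\beta^2.
\]
Adding multiples of $x_1$, we can assume that $t_i=x_1\cdot x_i$ satisfies $\vert t_i\vert\leq D/2$ for $i=2,3$. Then
\begin{equation}\label{eqn:D2D3}
 D_2=Q(x_2)=\frac{4pn+t_2^2}{D}\leq\frac{4pn}{D}+\frac{D}{4},\qquad
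 D_3=Q(x_3)=\frac{4pc+t_3^2}{D}\leq\frac{4pc}{D}+\frac{D}{4}.
\end{equation}
The integers $D,D_2,D_3$ are primitively represented by $L_R$, and $N(x_1x_2-x_2x_1)=pn$. Using that $\beta^2\leq nc$ and that $D\leq D_2$, we get that
\begin{equation}\label{eqn:range}
 3n^2\leq 3nc\leq D\leq4\sqrt{pn/3},\qquad\text{and hence}\qquad 27n^3\leq16p.
\end{equation}
When $n\leq 3$, the inequality of arithmetic and geometric means gives that
\begin{equation}\label{eqn:small}
 D\leq4\sqrt{pn/3}\leq4\sqrt{p}\leq\frac{8p}{23}+\frac{23}{2}<b.
\end{equation}
We consider three cases.

\medskip

\emph{Case 1: $n\leq3$ and $D<23n/2$.} Listing the reduced forms, we find that
\[
 D\in\{3,4,7,8,11\}\ \text{ if } n=1,\qquad D\in\{12,15,16,20\}\ \text{ if } n=2,\qquad D\in\{27,32\}\ \text{ if } n=3.
\]
For $D=15,20,32$ we have that $h(-D)=2$ and $n<D/4$, and $n\neq p$ by \eqref{eqn:range}. For the remaining values, $h(-D)=1$. By Proposition~\ref{prop:one} and \eqref{eqn:small}, we can take $\DD=\{D\}$.

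\medskip

\emph{Case 2: $n\leq3$ and $D\geq23n/2$.} The bound for $D_2$ in \eqref{eqn:D2D3} is a convex function of $D$. At $D=23n/2$ it equals $8p/23+23n/8$, and at $D=4\sqrt{pn/3}$ it equals $4\sqrt{pn/3}$. Both values are smaller than $b$, so $D\leq D_2<b$. By \eqref{eqn:range} we have that $p\geq3D^2/(16n)>24n$, and therefore
\[
 DD_2\leq4pn+\frac{D^2}{4}\leq\frac{16pn}{3}<p^2.
\]
By Proposition~\ref{prop:two}, we can take $\DD=\{D,D_2\}$.

\medskip

\emph{Case 3: $n\geq4$.} By \eqref{eqn:D2D3} and \eqref{eqn:range}, the integers $D,D_2,D_3$ are bounded by
\[
 M=\frac{4p}{3n}+\sqrt{\frac{pn}{3}}.
\]
We claim that $M\leq b$.
\begin{itemize}
 \item If $n=4$, then $\sqrt{4p/3}\leq p/69+23$, so that $M\leq p/3+p/69+23=b$.
 \item If $n=5$, then $\sqrt{5p/3}\leq p/15+25/4$, so that $M\leq p/3+25/4<b$.
 \item If $n\geq6$, the inequality $27n^3\leq16p$ gives that $\sqrt{pn/3}\leq4p/(9n)$, so that $M\leq16p/(9n)\leq8p/27<b$.
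\end{itemize}
By \eqref{eqn:range} we have that $p\geq108$, and hence $b<p$. By Proposition~\ref{prop:three}, we can take $\DD=\{D,D_2,D_3\}$, which completes the proof.
\end{proof}

Denote by $H_{-d}\in\Z[X]$ the Hilbert class polynomial of discriminant $-d$.

\begin{corollary}\label{coro:gcd}
Let $E$ be a supersingular elliptic curve over $\overline{\F}_p$ with $\End(E)\simeq R$, and let $\DD$ be as in Theorem~\ref{thm:main}. Then the common roots in $\overline{\F}_p$ of the polynomials $H_{-d}$ with $d\in\DD$ are exactly $j(E)$ and $j(E)^p$.
\end{corollary}

\begin{proof}
Let $d\in\DD$. Since $a_R(d)>0$, the prime $p$ does not split in $\Q(\sqrt{-d})$ and does not divide the conductor of $-d$. Under these conditions, the reduction and lifting theorems of \cite{deuring} say that the roots of $H_{-d}$ in $\overline{\F}_p$ are the invariants of the supersingular curves $E'$ such that $a_{\End(E')}(d)>0$. By the theorem, the common roots correspond to the curves with $\End(E')\simeq R$. By \cite{deuring} again, these are $E$ and its Frobenius conjugate.
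\end{proof}

\begin{remark}
The set $\DD$ is read off from a shortest vector of $L_R$ and one reduction of a binary form. In particular, it can be found without knowing any other maximal order.
\end{remark}

\section{Lower bounds}\label{sec:5}

We now construct orders that cannot be told apart by small discriminants. In this section $p\geq5$, and $n\in\{1,2,6\}$. We say that a positive definite binary lattice $P$ with integral inner product is \emph{$n$-admissible} if it has determinant $4pn$, all its norms are $0$ or $3$ modulo $4$, and it embeds isometrically in $V$. By the Hasse--Minkowski theorem, this depends only on the genus of $P$.

\begin{lemma}\label{lemma:admissible}
\leavevmode
\begin{enumerate}
 \item Let $D\equiv23\pmod{24}$ be a prime such that $\big(\frac{-D}{p}\big)=-1$. Then there is an $n$-admissible lattice given by a primitive form $DX^2+2tXY+D'Y^2$, with $\vert t\vert<D/2$.
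 \item Every $n$-admissible lattice is isometric to $\Z[x]\oplus\Z[y]\subseteq V$, the lattice spanned by the classes of two elements $x,y$ of some maximal order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By quadratic reciprocity, $2$, $3$ and $-p$ are squares modulo $D$. Take $t$ with $t^2\equiv-4pn\pmod D$ and $\vert t\vert<D/2$, and let $D'=(4pn+t^2)/D$. The resulting form is primitive because $D\nmid 2t$, and it is congruent to $-(X-tY)^2$ modulo $4$.

The algebra $(-D,-pn)_\Q$ splits at $2$ and $3$, since $-D\equiv1\pmod{24}$. It splits at $D$ and ramifies at $p$ and $\infty$, so it is isomorphic to $B$. Take anticommuting $u,w\in B$ with $u^2=-D$ and $w^2=-pn$. Then the pure quaternions $u$ and $(tu+2uw)/D$ have the required Gram matrix.

(2) Realize a basis of the lattice by pure quaternions $u,v$, with norms $D_1,D_2$ and inner product $t$. Since $D_1$, $D_2$ and $D_1+D_2+2t$ are $0$ or $3$ modulo $4$, we have that $t\equiv D_1D_2\pmod2$. Then $x=(D_1+u)/2$ and $y=(D_2+v)/2$ are integral, and $\Tr(x\overline{y})=(D_1D_2+t)/2\in\Z$. Hence $S(x,y)$ is an order, and it is contained in a maximal one.
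\end{proof}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
 \item Let $p\geq67$ be a prime which is not a square modulo $23$. Then there are non-conjugate maximal orders $R,R'$ such that $a_R(d)\leq a_{R'}(d)$ for every $d<8p/23$.
 \item For every sufficiently large prime $p$ there are non-conjugate maximal orders $R,R'$ such that $a_R(d)=a_{R'}(d)$ for every $d<p/6$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{lemma:admissible} with $D=23$. Let $R$ be an order obtained for $n=2$, and $R'$ one obtained for $n=1$. Let $x\in R$ be the element with $Q(x)=23$. The form $f_x$ has discriminant $-23$ and represents $2$, so it is equivalent to $2X^2+XY+3Y^2$, whose minimum is $2$. Hence every vector of $L_R$ which is not a multiple of $[x]$ has norm at least $8p/23$. Since $a_{R'}(23)\geq2$, the inequalities follow.

On the other hand, $L_{R'}$ contains two independent vectors, of norms $23$ and at most $(4p+121)/23$. Both are smaller than $8p/23$ because $p\geq67$. Thus $L_{R'}$ is not isometric to $L_R$.

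(2) By Dirichlet's theorem and Lemma~\ref{lemma:admissible}, there is a genus of primitive forms of discriminant $-96p$ consisting of $6$-admissible lattices. For this discriminant the number of genera, the number of ambiguous classes and the number of classes with minimum at most $192$ are bounded independently of $p$. Since $h(-96p)\to\infty$ by \cite{heilbronn}, for large $p$ there is a $6$-admissible lattice $P$ with minimum greater than $192$ whose only automorphisms are $\pm1$. The product of its successive minima is at most $\frac43\cdot24p$, so $P$ is spanned by vectors of norm smaller than $p/6$.

Realize $P$ as the span of $[x]$ and $[y]$, with $x,y$ in a maximal order $R$. By Proposition~\ref{prop:overorders}, there is a maximal order $R'$ containing $S(x,y)$ which differs from $R$ exactly at $2$. The lattice $P$ is primitive in both $L_R$ and $L_{R'}$, because by Lemma~\ref{lemma:kaneko} its saturations have determinant divisible by $4p$, and $6$ is square-free. By \eqref{eqn:det}, in both lattices the vectors outside $P$ have norm at least $4p^2/(24p)=p/6$. This gives the equality of the coefficients.

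Suppose that $R'=\gamma R\gamma^{-1}$. Conjugation by $\gamma$ is a rotation of $V$, and it preserves $P$, which is the span of the vectors of norm smaller than $p/6$. Hence it acts on $P$ as $\pm1$, and by \eqref{eqn:comm} it is the identity or conjugation by $z=xy-yx$. But $R'\neq R$, and $zRz^{-1}$ differs from $R$ at $3$, so this is impossible.
\end{proof}

\begin{remark}
Let $b(p)$ be the least bound for which Conjecture~\ref{conj:2} holds at $p$. Theorems~\ref{thm:main} and~\ref{thm:sharp} show that $b(p)=8p/23+O(1)$ when $p$ is not a square modulo $23$, and that
\[
 \frac16\leq\liminf_{p\to\infty}\frac{b(p)}{p}\leq\limsup_{p\to\infty}\frac{b(p)}{p}=\frac{8}{23}.
\]
We do not determine the lower limit, and we have not optimized the additive constant in Theorem~\ref{thm:main}.
\end{remark}

\section{An example}\label{sec:6}

Take $p=263$, which is not a square modulo $23$. Here $8p/23=91.47\ldots$ and $b=114.47\ldots$. Let $R$ and $R'$ be the orders of Theorem~\ref{thm:sharp}(1). The binary forms attached to their vectors of norm $23$ are $2X^2+XY+3Y^2$ and $X^2+XY+6Y^2$, respectively.

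In the notation of the proof of Theorem~\ref{thm:main}, the integrality of $D_2$ and of $x_2\cdot x_3=(2p\beta+t_2t_3)/D$ determines $(t_2,t_3)$ up to sign. We find that $L_R$ and $L_{R'}$ have Gram matrices
\[
 \begin{pmatrix}23&9&8\\9&95&26\\8&26&140\end{pmatrix},\qquad
 \begin{pmatrix}23&11&-6\\11&51&20\\-6&20&276\end{pmatrix},
\]
both of determinant $276676=4\cdot263^2$. Their primitive theta series begin with
\begin{align*}
 \vartheta^*_R&=2q^{23}+2q^{95}+2q^{100}+O(q^{136}),\\
 \vartheta^*_{R'}&=2q^{23}+2q^{51}+2q^{52}+2q^{96}+2q^{99}+O(q^{183}).
\end{align*}
Thus $a_R(d)\leq a_{R'}(d)$ for every $d\leq94$, and the first failure occurs at $d=95$, between $8p/23$ and $b$.

Both orders fall in Case 2 of the proof, with $\DD=\{23,95\}$ for $R$ and $\DD=\{23,51\}$ for $R'$. By Corollary~\ref{coro:gcd}, the supersingular invariants corresponding to $R$ are the roots of $\gcd(H_{-23},H_{-95})$ modulo $263$, and those corresponding to $R'$ are the roots of $\gcd(H_{-23},H_{-51})$.

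\end{document}
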